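\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lh}[1]{\,{\triangleleft_{#1}}\,}
\newcommand{\rh}[1]{\,{\triangleright_{#1}}\,}
\newcommand{\LH}{\,{\triangleleft}\,}
\newcommand{\RH}{\,{\triangleright}\,}
\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\bz}{\bar 0}
\newcommand{\bo}{\bar 1}

\title{A short proof of weak universality for\\ three small Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Neary and Woods gave Turing machines with state-symbol pairs $(6,2)$, $(3,3)$
and $(2,4)$ that are weakly universal by simulation of Rule~110. We give one
short, complete proof for all three. We treat Rule~110 as a substitution on the
blocks $01^k$. The repeated blank words then come from the pigeonhole principle,
and the correctness of each machine reduces to four identities that are read
from its table.
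\end{abstract}

\section{Introduction}

The search for universal Turing machines with few states and symbols goes back
to Shannon~\cite{Shannon}. Smaller programs become possible if the tape outside
the input may be filled with copies of two fixed \emph{blank words}, one on the
left and one on the right. A machine that is universal on such tapes is called
\emph{weakly universal}. The first example is due to Watanabe~\cite{Watanabe}.
Cook~\cite{Cook04} and Wolfram~\cite{Wolfram} reached the state-symbol pairs
$(4,3)$, $(3,4)$, $(2,5)$ and, with an improvement by Eppstein, $(7,2)$, by
simulating the cellular automaton Rule~110. Neary and Woods~\cite{NW} lowered
these to $(6,2)$, $(3,3)$ and $(2,4)$. Smith's result~\cite{Smith} for a $(2,3)$
machine uses non-periodic tapes, and so belongs to a different model.

Neary and Woods justify their machines by sample runs on the ether, the periodic
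pattern that underlies Cook's construction. They locate the blank words in the
space-time diagram of the ether, and argue from the periodicity of gliders that
the example is general enough. They explicitly omit a full proof.
Cook~\cite{Cook12} explains in the same spirit that the head can always be
turned inside a stretch of ether. The closest rigorous work is that of
Hughes~\cite{Hughes}, whose ``wrap construction'' builds blank words for the
larger $(2,5)$ machine from the periodic parts of a Rule~110 instance.

Here we prove the result of~\cite{NW}, for the same three machines and with the
same time bound.

\begin{theorem}\label{thm:main}
The machines $U_{3,3}$, $U_{2,4}$ and $U_{6,2}$ of
Tables~\ref{tab:33}--\ref{tab:62} are weakly universal. They simulate
deterministic single-tape Turing machines that run in time $t$ in time
$O(t^4\log^2 t)$.
\end{theorem}

The proof rests on the fact that, in Rule~110, a cell in state $0$ ignores its
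left neighbour. So if a row is cut just before a $0$, the two pieces can be
updated separately. We use this twice. First, the two infinite tails of an
instance evolve on their own, through finitely many values, and shed a finite
word at each timestep. These words make up the blank words, and no cell
coordinates or glider periods are needed to find them. Second, a traversal of
the tape splits into independent blocks, so that a few lines per machine replace
the sample runs and cover all inputs.

The machines, their codes and their turning words are those of~\cite{NW}, and
the method of ever wider traversals is from~\cite{Cook04,Wolfram}.
Lemma~\ref{lem:blocks} is an elementary restatement of the rule, close to the
remark in~\cite{NW} that the left neighbour matters in only two of the eight
cases. Lemma~\ref{lem:tails} plays the part of Hughes's construction and of
Cook's periodic space-time paths~\cite{Cook09}. Like~\cite{NW}, we cite the
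universality and efficiency of Rule~110 itself. Everything about the three
machines is proved here.

\subsection{Preliminaries}

The machine $U_{m,n}$ has $n$ symbols, states $u_1,\dots,u_m$, and one two-way
infinite tape. A table entry $1Lu_2$ means: write $1$, move left, enter $u_2$.
Both $\alpha\lh{i}\beta$ and $\alpha\rh{i}\beta$ denote tape contents
$\alpha\beta$ in state $u_i$. The triangle points at the scanned cell, which is
the last cell of $\alpha$ or the first cell of $\beta$ respectively. The symbols
$\vdash$, $\vdash^k$ and $\vdash^*$ stand for one, $k$ and finitely many steps.
A computation displayed on a finite word reads only the displayed cells, so it
is valid in any context.

\section{Rule 110}

Rule~110 acts on two-way infinite rows of binary cells. At each timestep every
$0$ takes the value of its right neighbour, and every $1$ survives unless both
of its neighbours are $1$.

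An \emph{instance} is a row $c_0=\cdots lll\,e\,rrr\cdots$, where $l,e,r$ are
finite words and $l,r$ are nonempty. Its later rows are $c_1,c_2,\dots$. Its
left and right \emph{backgrounds} are the evolutions of the periodic rows
$\cdots lll\cdots$ and $\cdots rrr\cdots$. We call the instance
\emph{admissible} if every row of the left background contains $1110$ and every
row of the right background contains $01$. We use the following known results.

\begin{theorem}\label{thm:110}
Let $M$ be a deterministic single-tape Turing machine.
\begin{enumerate}
\item[(a)] {\rm(Cook~\cite{Cook04,Cook09})} There are fixed words $l,r$, and a
word $e$ computable from the input $v$ of $M$, that form an admissible instance
simulating $M$ on $v$. The word $H=01101001101000$ occurs in some $c_s$ with
$s\geqslant1$ if and only if $M$ halts on $v$.
\item[(b)] {\rm(Neary and Woods~\cite{NW06}, Neary~\cite{Neary})} There is also
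a simulation by admissible instances, with fixed $l,r$ and $|e|=O(|v|)$, in
which $t\geqslant|v|$ steps of $M$ take $O(t^2\log t)$ timesteps.
\end{enumerate}
\end{theorem}

Admissibility is immediate from Cook's encoding of cyclic tag
systems~\cite[Section~1.4]{Cook09}, which underlies both parts. Every row of its
left background contains repetitions of the ether word $11111000100110$. Its
right background recurs, shifted, every 30 timesteps and so is never constant.

A \emph{block} is a word $01^k$ with $k\geqslant0$. Every finite word that
begins with $0$ is a concatenation of blocks in exactly one way. Put
\[
\varphi(0)=0,\qquad \varphi(01)=11,\qquad
\varphi(01^k)=110^{k-2}1\quad(k\geqslant2),
\]
and extend $\varphi$ blockwise to finite and infinite concatenations of blocks.

\begin{lemma}\label{lem:blocks}
If a row is a concatenation of blocks, then the next row is its image
under~$\varphi$.
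\end{lemma}

\begin{proof}
Each block $01^k$ is followed by a $0$. So its own $0$ becomes $1$ exactly when
$k\geqslant1$, and of its $1$s just the first and the last survive. \qed
\end{proof}

Now fix an admissible instance. Cut row $0$ of its left background just before
the $0$ of some $1110$, and let $X_0$ be the part left of the cut. Cut row $0$
of its right background just before some $01$, and let $Y_0$ be the part right
of the cut.

\begin{lemma}\label{lem:tails}
There are infinite concatenations of blocks $X_s,Y_s$, and eventually periodic
sequences of finite words $x_s,y_s$, such that for all $s\geqslant0$
\[
\varphi(X_s)=X_{s+1}\,x_s01,\qquad \varphi(Y_s)=11y_s\,Y_{s+1},
\]
and $x_s01$ begins with $0$.
\end{lemma}

\begin{proof}
Suppose that $X_s$ and $Y_s$ have been cut in the above way from row $s$ of the
backgrounds. Both cuts lie between blocks, so by Lemma~\ref{lem:blocks} the
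words $\varphi(X_s)$ and $\varphi(Y_s)$ are tails of the periodic rows $s+1$.
As $X_s$ ends in $111$, its image ends in $01$. Cut that image just before the
$0$ of its last $1110$; this defines $X_{s+1}$ and $x_s$. As $Y_s$ begins with
$01$, its image begins with $11$. Cut that image just before its first $01$;
this defines $y_s$ and $Y_{s+1}$.

The word $X_s$ determines $X_{s+1}$ and $x_s$. It has period $|l|$, so it takes
only finitely many values. Hence $(x_s)$ is eventually periodic, and likewise
so is $(y_s)$. \qed
\end{proof}

Write $c_0=X_0w_0Y_0$, where $w_0$ begins with $0$ and extends at least
$|l|+|r|+14$ cells beyond $e$ on each side. This is possible because either cut
can be moved outwards by whole periods. The two lemmas give, by induction,
\begin{equation}\label{eq:window}
c_s=X_s\,w_s\,Y_s,\qquad\text{where}\qquad
w_{s+1}=x_s01\;\varphi(w_s)\;11y_s ,
\end{equation}
and every $w_s$ begins with $0$. The window $w_s$ gains at least two cells on
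each side per timestep, while the influence of $e$ gains at most one. So the
window contains every cell that depends on $e$. Moreover, each end of
$\varphi(w_s)$ holds a full period of the adjacent background plus 14 further
cells of it. Thus a word of length 14 occurs in $c_{s+1}$ if and only if it
occurs in $\varphi(w_s)$.

\section{Simulation by the three machines}

Each machine uses two codes for Rule~110 cells, $[\,\cdot\,]$ to the left of the
head and $\mk{\,\cdot\,}$ to the right. Both are extended to words letter by
letter. Each machine also has two words $\lambda$ and $\rho$ that turn the head,
and a state for moving right, which we write as $\triangleright$. We write
$\triangleleft$ for $\triangleleft_1$. Sections~\ref{sec:33}--\ref{sec:62}
verify that, for every block $B$ and every $a\in\{0,1\}$,
\begin{align}
[B]\LH\;&\vdash^*\;\LH\mk{\varphi(B)}, \tag{I}\label{I}\\
\lambda\LH\;&\vdash^*\;[01]\RH, \tag{II}\label{II}\\
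\RH\mk{a}\;&\vdash^*\;[a]\RH, \tag{III}\label{III}\\
\RH\rho\;&\vdash^*\;\LH\mk{11}. \tag{IV}\label{IV}
\end{align}
The first computation takes $O(|B|)$ steps and the others take $O(1)$. We now
deduce Theorem~\ref{thm:main} from these four identities.

\paragraph{Simulation.}
Encode row $c_s$ by the configuration
\[
C_s\;=\;\cdots[x_{s+1}]\lambda\;[x_s]\lambda\;[w_s]\LH\mk{11y_s}\;
\rho\mk{y_{s+1}}\;\rho\mk{y_{s+2}}\cdots .
\]
By Lemma~\ref{lem:tails}, the tape of $C_0$ is eventually periodic in both
directions, and its two periods are the blank words. Between them lies $[e]$,
with a fixed finite word on either side. Only $[e]$ depends on the input of
$M$.\footnote{An encoding may let the input replace $r$ by a later row $j$ of
the same background. Then start the right tail from $Y_j$ instead of $Y_0$. The
eventual period is unchanged, and the same holds on the left.} Choosing a
universal $M$ makes the blank words independent of the simulated program too.

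Apply \eqref{I} to the blocks of $w_s$ from right to left, then \eqref{II},
then \eqref{III} repeatedly, and finally \eqref{IV}. By
Equation~\eqref{eq:window} this gives
\begin{align*}
[x_s]\lambda\,[w_s]\LH\mk{11y_s}\,\rho
\;&\vdash^*\;[x_s]\lambda\LH\mk{\varphi(w_s)11y_s}\,\rho\\
&\vdash^*\;[x_s01]\RH\mk{\varphi(w_s)11y_s}\,\rho\\
&\vdash^*\;[w_{s+1}]\RH\rho\\
&\vdash^*\;[w_{s+1}]\LH\mk{11}.
\end{align*}
That is, $C_s\vdash^*C_{s+1}$. So the machine simulates every admissible
instance, and by Theorem~\ref{thm:110}(a) it simulates $M$.

\paragraph{Time.}
The words $x_s$ and $y_s$ have bounded length, so $|w_s|=O(|e|+s)$. Hence $T$
timesteps cost $O(T(|e|+T))$ machine steps. With Theorem~\ref{thm:110}(b) this
is $O(t^4\log^2t)$.

\paragraph{Halting.}
The machines run forever, and they signal that $M$ halts by reaching a
configuration that contains $[H]\RH$. Indeed, if $H$ occurs in $c_{s+1}$ then it
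occurs in $\varphi(w_s)$, and the rightward traversal above produces $[H]\RH$.
Conversely, in the computations below, whenever the machine is in the state of
$\triangleright$, the tape left of the scanned cell ends in $\lambda[p]$ for a
prefix $p$ of some $w_s$. An occurrence of $[H]$ ending there cannot overlap
$\lambda$. In $U_{3,3}$ and $U_{6,2}$ the word $\lambda$ ends in $b$ and $01$
respectively, which are neither $[0]$ nor $[1]$. In $U_{2,4}$ we have
$\lambda=\bz1$, while $H$ begins with $0$. So $H$ occurs in $w_s$, and hence in
$c_s$. Since $c_0$ does not contain $H$ (in Cook's construction it first arises
in the halting collision~\cite{Cook09}), Theorem~\ref{thm:110}(a) shows that $M$
halts.

\medskip
It remains to check the identities. For \eqref{I}, note that when $k\geqslant1$
the word $\varphi(01^k)$ is $0^k1$ with its first two letters overwritten by
$11$. Each machine first turns the run $[1^k]$ into $\mk{0^{k-1}1}$ and then
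does the overwriting.

\subsection{$U_{3,3}$}\label{sec:33}

\begin{table}[h]
\centering
\begin{tabular}{c@{\quad}|@{\quad}c@{\quad}c@{\quad}c}
    & $u_1$   & $u_2$   & $u_3$\\ \hline
$0$ & $1Lu_1$ & $0Ru_1$ & $bLu_1$\\
$1$ & $bLu_2$ & $1Lu_2$ & $0Ru_3$\\
$b$ & $bLu_3$ &         & $1Ru_3$
\end{tabular}
\medskip
\caption{The transition rules of $U_{3,3}$, from~\cite{NW}.}\label{tab:33}
\end{table}

Take $[a]=a$, $\mk0=1$, $\mk1=b$, $\lambda=1b$, $\rho=0b$ and
${\triangleright}={\triangleright_3}$. For \eqref{I} we have
$0\lh1\vdash\lh11$ and, for $k\geqslant1$,
\[
01^k\lh1\;\vdash^k\;0\lh21^{k-1}b\;\vdash\;0\rh11^{k-1}b .
\]
The overwriting is done by
\[
0\rh11\;\vdash\;0\lh2b\;\vdash\;0\rh1b\;\vdash\;0\lh3b\;\vdash\;\lh1bb ,
\]
which is entered at its third term when $k=1$. Identity \eqref{III} is a single
rule for each $a$. Identities \eqref{II} and \eqref{IV} are
\[
1b\lh1\;\vdash\;\rh31b\;\vdash^2\;01\rh3
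\qquad\text{and}\qquad
\rh30b\;\vdash\;\lh1bb .
\]

\subsection{$U_{2,4}$}\label{sec:24}

\begin{table}[h]
\centering
\begin{tabular}{c@{\quad}|@{\quad}c@{\quad}c}
      & $u_1$      & $u_2$\\ \hline
$0$   & $\bz Lu_1$ & $\bo Ru_1$\\
$1$   & $\bo Lu_2$ & $\bz Lu_2$\\
$\bz$ & $\bo Lu_1$ & $0Ru_2$\\
$\bo$ & $\bo Lu_1$ & $1Ru_2$
\end{tabular}
\medskip
\caption{The transition rules of $U_{2,4}$, from~\cite{NW}, with bars in place
of slashes.}\label{tab:24}
\end{table}

Take $[a]=a$, $\mk a=\bar a$, $\lambda=\bz1$, $\rho=0\bo$ and
${\triangleright}={\triangleright_2}$. For \eqref{I} we have
$0\lh1\vdash\lh1\bz$ and, for $k\geqslant1$,
\[
01^k\lh1\;\vdash^k\;0\lh2\bz^{k-1}\bo\;\vdash\;\bo\rh1\bz^{k-1}\bo .
\]
The overwriting is completed by $\bo\rh1\bar a\vdash^2\lh1\bo\bo$, for either
value of $a$. Identity \eqref{III} is a single rule for each $a$. Identities
\eqref{II} and \eqref{IV} are
\[
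\bz1\lh1\;\vdash\;\rh2\bz\bo\;\vdash^2\;01\rh2
\qquad\text{and}\qquad
\rh20\bo\;\vdash\;\bo\rh1\bo\;\vdash^2\;\lh1\bo\bo .
\]

\subsection{$U_{6,2}$}\label{sec:62}

\begin{table}[h]
\centering
\begin{tabular}{c@{\quad}|@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
    & $u_1$   & $u_2$   & $u_3$   & $u_4$   & $u_5$   & $u_6$\\ \hline
$0$ & $0Lu_1$ & $0Lu_6$ & $0Ru_2$ & $1Ru_5$ & $1Lu_4$ & $1Lu_1$\\
$1$ & $1Lu_2$ & $0Lu_3$ & $1Lu_3$ & $0Ru_6$ & $1Ru_4$ & $0Ru_4$
\end{tabular}
\medskip
\caption{The transition rules of $U_{6,2}$, from~\cite{NW}.}\label{tab:62}
\end{table}

Take $[a]=aa$, $\mk1=01$, $\lambda=0101$, $\rho=1001$ and
${\triangleright}={\triangleright_4}$. Each occurrence of $\mk0$ may be either
$00$ or $11$. The initial tape uses $00$, and \eqref{III} is checked for both.
For \eqref{I} we have $00\lh1\vdash^2\lh100$ and, for $k\geqslant1$,
\[
00(11)^k\lh1\;\vdash^{2k}\;00\lh3(11)^{k-1}01\;\vdash\;00\rh2(11)^{k-1}01 .
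\]
The overwriting is done by
\[
00\rh211\;\vdash\;00\lh301\;\vdash\;00\rh201\;\vdash\;00\lh601\;\vdash^2\;
\lh10101 ,
\]
which is entered at its third term when $k=1$. Identities \eqref{II},
\eqref{III} and \eqref{IV} are, line by line,
\begin{gather*}
0101\lh1\;\vdash^2\;01\lh601\;\vdash\;00\rh401\;\vdash^2\;0011\rh4,\\
\rh401\;\vdash^2\;11\rh4\qquad\text{and}\qquad
\rh400\;\vdash^2\;\rh411\;\vdash^2\;00\rh4,\\
\rh41001\;\vdash\;0\rh6001\;\vdash^2\;\lh10101 .
\end{gather*}
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion on blank words}

Lemma~\ref{lem:tails} is an algorithm for computing blank words. On the pure
ether it gives $x_s=00$ for every $s$, and $y_s$ alternately $00$ and empty. For
$U_{3,3}$ the resulting blank words are $[00]\lambda=001b$ and
$\rho\mk{00}\rho=0b110b$, exactly those that Neary and Woods read from the
space-time diagram.

They caution that an arbitrary instance may have no suitable blank words.
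Admissibility is a sufficient condition, and for two of the machines it can be
relaxed. For either value of $a$, we have $\mk a\,b\LH\vdash^3[a1]\RH$ in
$U_{3,3}$ and $\bar a\,1\LH\vdash^3[a1]\RH$ in $U_{2,4}$. So these machines can
turn on the left whenever $\varphi(X_s)$ ends in $1$, and
Lemma~\ref{lem:tails} may cut at $10$ instead of $1110$. A non-constant periodic
row contains both $10$ and $01$, and a constant row is followed by a row of
$0$s. Hence $U_{3,3}$ and $U_{2,4}$ simulate every instance in which neither
background becomes all $0$s. This is the generality that Hughes~\cite{Hughes}
obtained for the $(2,5)$ machine.

\end{document}
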